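# Phase Coherence and Positional Order of Vortex Lines in a Model High Temperature Superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove inequalities that tie superconducting coherence along the magnetic field to positional order in the three dimensional uniformly frustrated XY model. They hold at every temperature, anisotropy and noninteger flux density. Our main result concerns a long bar of width $L$ with $1/q$ flux quanta per plaquette. If the bar has a finite helicity modulus along the field, then there is a Bravais lattice with one flux quantum per cell, all of whose reciprocal vectors carry gauge invariant correlations over a distance at least of order $L^2$. In the bulk, we show that the parallel helicity modulus must vanish with the perpendicular one whenever a positional correlation length is finite. In a line liquid, the phase correlation length is at most twice the positional one. A liquid with finite positional correlation lengths therefore cannot be coherent along the field.

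## I. Introduction

Li and Teitel [1], henceforth LT, simulated the uniformly frustrated XY model with $f=1/25$ flux quanta per plaquette and reported two transitions. The vortex lattice melted at $T_{c\perp}$, where the helicity modulus $\Upsilon_\perp$ vanished. The modulus $\Upsilon_z$ along the field survived up to a higher $T_{cz}$. The state in between would be a line liquid that superconducts along the field. Such a state was also proposed by Feigel'man *et al.* [2] and, for a hexatic liquid, by Chen and Teitel [3].

Larger simulations later found that $\Upsilon_z$ vanishes at melting [4,5]. Olsson and Teitel [6] attributed the apparent splitting to insufficient sample thickness. In the liquid they measured a phase correlation length about 1.3 times the vortex correlation length. Hydrodynamic theory also gives no longitudinal superconductivity in the liquid [7]. This evidence is numerical or phenomenological, and to our knowledge no proof has been given for the microscopic model.

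The closest general arguments rest on symmetry. Off-diagonal long range order is incompatible with translation invariance in a uniform field [8]. In mean field theory, a lattice condensate in a field breaks translation symmetry [9]. Both arguments start from a condensate, which a finite helicity modulus does not guarantee: even in a vortex lattice, phase correlations may decay algebraically. Relations between charged and neutral excitations are known in other settings [10], but they do not give the bounds below.

Here we obtain three exact results.

*(i)* In a long bar, the phase correlation length gives a lower bound on the gauge invariant correlation lengths at a full set of Bragg wavevectors. No condensate is assumed, and the constants do not depend on size, temperature or couplings.

*(ii)* In the bulk, $\Upsilon_z\le |{\bf k}|^2\xi({\bf k})^2\,\Upsilon_\perp$ at every transverse wavevector ${\bf k}\ne0$ where the gauge invariant correlation length $\xi({\bf k})$ along the field is finite. We assume only that layer averages do not vary from layer to layer.

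*(iii)* In a liquid, phase correlations along the field tend to zero, and they are bounded by $e^{-z/2\xi({\bf G})}$ for every ${\bf G}\in2\pi f\mathbb Z^2$.

Section II defines the model and its symmetries. Sections IIIA, IIIB and IIIC prove *(i)*, *(ii)* and *(iii)*. Section IV discusses what follows for the two transitions of LT, and what does not.

## II. Model

On a periodic $L\times L\times L_z$ cubic mesh with sites $i=({\bf r},z)$, ${\bf r}=(x,y)$, let

$$
{\cal H}=\sum_{i,\mu}V_\mu(\theta_{i+\hat\mu}-\theta_i-A_{i\mu}),\qquad
e^{-V_\mu(\alpha)/T}=\sum_{m\in\mathbb Z}e^{-J_\mu(\alpha-2\pi m)^2/2T}. \tag{1}
$$

The couplings $J_x=J_y=J_\perp$ and $J_z$ are positive. We take $A_y=2\pi fx$ and $A_x=A_z=0$, with $fL$ an integer. LT studied $J_\perp=J_z$. The proofs use only that the bond weights are smooth, even and positive, and that the weight along $z$ has positive Fourier coefficients. They therefore apply to the cosine interaction too.

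An observable has *charge* $Q$ if the rotation $\theta\to\theta+\alpha$ multiplies it by $e^{iQ\alpha}$. Observables of charge zero are called *neutral*. These are the functions of the gauge invariant phase differences, such as currents and vortex densities.

For ${\bf a}\in\mathbb Z^2$, the magnetic translation [11]

$$
(\tau_{\bf a}\theta)({\bf r},z)=\theta({\bf r+a},z)-2\pi fa_xy
$$

leaves $\cal H$ invariant. Put $U_{\bf a}g=g\circ\tau_{\bf a}$. Since $\tau_{\bf b}\tau_{\bf a}\theta=\tau_{\bf a+b}\theta-2\pi fa_xb_y$, on observables of charge $Q$ we have

$$
U_{\bf a}U_{\bf b}=e^{-2\pi iQf\,{\bf a\times b}}\,U_{\bf b}U_{\bf a},\qquad {\bf a\times b}=a_xb_y-a_yb_x. \tag{2}
$$

On neutral observables the $U_{\bf a}$ are ordinary translations. A neutral $B$ has *wavevector* $\bf G$ if $U_{\bf a}B=e^{i{\bf G\cdot a}}B$.

The transfer operator along the field is ${\cal T}=W^{1/2}{\cal V}W^{1/2}$. Here $W$ multiplies by the Boltzmann weight of one layer, and $\cal V$ is convolution with the weights of the vertical bonds. The operator $\cal T$ is compact and positive definite, and it commutes with the rotations and the $U_{\bf a}$.

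The kernel of $\cal T$ is positive. Its largest eigenvalue $\lambda_0$ is therefore simple, with a positive normalized eigenfunction $\Omega$ invariant under these symmetries. As $L_z\to\infty$, the layers $\theta^z$ form a reversible Markov chain with stationary density $\Omega^2$ and transition operator $P=\lambda_0^{-1}\Omega^{-1}{\cal T}\Omega$.

## III. Results

### A. Helicity Modulus of a Long Bar

Let $e^{-1/\xi_Q}$ be the largest eigenvalue of $P$ at charge $Q\ne0$. Let $e^{-1/\xi_L({\bf G})}$ be its largest eigenvalue on neutral functions of wavevector ${\bf G}\neq0$. Thus $\xi_1$ is the phase correlation length of the bar. The length $\xi_L({\bf G})$ is the distance along the field over which a transverse modulation remembers its position.

Twisting the boundary condition along $z$ by $\alpha$ gives the partition function $\sum_Qe^{iQ\alpha}\,{\rm Tr}_Q{\cal T}^{L_z}$. The modulus computed by LT is therefore

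$$
\Upsilon_z(L,L_z)=\frac{TL_z}{L^2}\,\frac{\sum_QQ^2\,{\rm Tr}_Q{\cal T}^{L_z}}{{\rm Tr}\,{\cal T}^{L_z}},
$$

and the $\xi_Q$ govern its decay with thickness. In a long bar the helicity modulus is measured by the finite size relation of Fisher and Privman [12], which we take as a definition:

$$
\Upsilon_z^{\rm bar}(L)=\frac{T\xi_1}{2L^2}. \tag{3}
$$

**Theorem 1.** *Suppose $Qf$ is not an integer, and let $n$ be its denominator in lowest terms. Let $\cal G$ be the $n^2$ wavevectors $(2\pi/n)\mathbb Z^2$, reduced to $(-\pi,\pi]^2$. The following hold for all $L$, $T$, $J_\perp$ and $J_z$.*

*(a) List the lengths $\xi_L({\bf G})$, ${\bf G}\in{\cal G}\setminus\{0\}$, in the order $\xi^{(1)}\ge\xi^{(2)}\ge\cdots$. Then*

$$
\xi^{(s)}+1\ \ge\ \Big(1-\frac sn\Big)\frac{\xi_Q}{2},\qquad s=1,\dots,n-1. \tag{4}
$$

*(b) There is a sublattice $\Lambda\subset\mathbb Z^2$ of index $n$ such that each of its $n-1$ nonzero reciprocal vectors in $\cal G$ satisfies*

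$$
\xi_L({\bf G})+1\ge c_n\,\xi_Q, \tag{5}
$$

*where $c_n>0$ depends only on $n$.*

*(c) With $\sigma=|\sin\pi Qf|$, some ${\bf G}\in\cal G$ has $|{\bf G}|\ge\sigma/2$ and $\xi_L({\bf G})+1\ge\sigma^2\xi_Q/64$.*

The proof builds density waves from bilinears in a degenerate multiplet, as Balents *et al.* [13] did in Landau theory. The new step is to use exact eigenfunctions and divide each bilinear by the length of the multiplet. This gives a Lipschitz function of the multiplet. Since the Boltzmann weight is positive, a Lipschitz function of a slowly varying observable also varies slowly.

**Proof.** For a scalar or vector function $F$ of one layer, put

$$
{\cal E}(F)=\tfrac12\big\langle|F(\theta^1)-F(\theta^0)|^2\big\rangle=\langle F,(1-P)F\rangle .
$$

Since $1-e^{-1/\xi}\ge1/(\xi+1)$, every neutral $F$ of wavevector ${\bf G}\ne0$ obeys

$$
{\cal E}(F)\ge\frac{\langle|F|^2\rangle}{\xi_L({\bf G})+1}. \tag{6}
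$$

*The multiplet.* The top eigenspace of $P$ at charge $Q$ is finite dimensional. By (2), $U_{\hat y}$ and $U_{\hat x}^n$ commute on it, so they have a common normalized eigenvector $g$. The functions $g_j=U_{\hat x}^jg$, $0\le j<n$, have distinct eigenvalues under $U_{\hat y}$. They are therefore orthonormal, and they span a space invariant under all $U_{\bf a}$. The vector $u=(g_0,\dots,g_{n-1})/\sqrt n$ satisfies

$$
\langle|u|^2\rangle=1,\qquad{\cal E}(u)=1-e^{-1/\xi_Q}\le1/\xi_Q,\qquad u(\tau_{\bf a}\theta)=D_{\bf a}u(\theta). \tag{7}
$$

The $D_{\bf a}$ are unitary. Up to phases and a change of basis they are products of the clock and shift matrices, and (2) gives

$$
D_{\bf a}^\dagger D_{\bf b}D_{\bf a}=e^{-2\pi iQf\,{\bf a\times b}}D_{\bf b}. \tag{8}
$$

Hence ${\rm Tr}\,D_{\bf b}=0$ unless ${\bf b}\in n\mathbb Z^2$. Since $D_{\bf a}^\dagger D_{\bf b}$ is a phase times $D_{\bf b-a}$, the matrices $D_{\bf b}/\sqrt n$ with $0\le b_x,b_y<n$ form an orthonormal basis of the $n\times n$ matrices.

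*The density waves.* For these $\bf b$ define

$$
B_{\bf G}(u)=\frac{u^\dagger D_{\bf b}u}{\sqrt n\,|u|},\qquad{\bf G}=2\pi Qf(-b_y,b_x)\ \bmod 2\pi,
$$

with $B_{\bf G}(0)=0$. Each ${\bf G}\in\cal G$ occurs once. By (8), $B_{\bf G}(u(\theta))$ is neutral and has wavevector $\bf G$. Unitarity and completeness of the basis give

$$
|B_{\bf G}(u)|^2\le\frac{|u|^2}{n},\qquad
\sum_{\bf G}\overline{B_{\bf G}(u)}\,B_{\bf G}(u')=\frac{|u^\dagger u'|^2}{|u||u'|}. \tag{9}
$$

The weights $w_{\bf G}=\langle|B_{\bf G}|^2\rangle$ thus satisfy $w_{\bf G}\le1/n$ and $\sum w_{\bf G}=1$.

Put $t=|u^\dagger u'|$ and $r=|u||u'|$. Using $t^2/r\ge2t-r$ and $2r\le|u|^2+|u'|^2$,

$$
\sum_{\bf G}|B_{\bf G}(u)-B_{\bf G}(u')|^2=|u|^2+|u'|^2-\frac{2t^2}{r}
\le2\big(|u|^2+|u'|^2-2t\big)\le2|u-u'|^2. \tag{10}
$$

Combining (6), (7) and (10) gives

$$
\sum_{{\bf G}\ne0}\frac{w_{\bf G}}{\xi_L({\bf G})+1}\le\frac2{\xi_Q}. \tag{11}
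$$

*Part (a).* Remove ${\bf G}=0$ and the $s-1$ wavevectors with the longest lengths. The rest have total weight at least $1-s/n$ and lengths at most $\xi^{(s)}$. Then (11) gives (4).

*Part (b).* The group $\mathbb Z_n^2$ acts through $D_{\bf a}$ on the compact space $X$ of complex lines in $\mathbb C^n$. Let $H_x$ be the stabilizer of $x\in X$. If ${\bf a,b}\in H_x$, then $D_{\bf a}$ and $D_{\bf b}$ share an eigenvector, so (8) forces $e^{2\pi iQf\,{\bf a\times b}}=1$.

Enlarge $H_x$ to a maximal subgroup $\Lambda_x$ on which this pairing is trivial. The pairing is alternating, so maximality means that $\Lambda_x$ equals its own annihilator. The pairing is also nondegenerate, so $|\Lambda_x|^2=n^2$. Thus $\Lambda_x$ lifts to a sublattice of $\mathbb Z^2$ of index $n$.

Choose a smooth function $\chi_x$ on $X$ that equals 1 at $x$ and vanishes on the rest of the orbit of $x$. For each reciprocal vector $\bf G$ of $\Lambda_x$ set

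$$
F_{x,\bf G}(y)=\frac1{|H_x|}\sum_{{\bf a}\in\mathbb Z_n^2}e^{-i{\bf G\cdot a}}\chi_x(D_{\bf a}y).
$$

Then $F_{x,\bf G}(D_{\bf a}y)=e^{i{\bf G\cdot a}}F_{x,\bf G}(y)$ and $F_{x,\bf G}(x)=1$. All $n$ of these functions have modulus at least $1/2$ on some neighborhood of $x$.

Cover $X$ by finitely many such neighborhoods, say $N$. Write $[u]$ for the line through $u$. The corresponding maps $u\mapsto|u|F_{x,\bf G}([u])$ are homogeneous of degree one and smooth on the unit sphere, so they have a common Lipschitz constant $K$. For given $n$ there are only finitely many actions up to unitary equivalence, so $N$ and $K$ can be bounded in terms of $n$ alone.

One neighborhood carries at least $1/N$ of the weight $\langle|u|^2\rangle$. For its center $x$, each $F=|u|F_{x,\bf G}([u])$ is neutral, has wavevector $\bf G$, and satisfies

$$
\langle|F|^2\rangle\ge\frac1{4N},\qquad{\cal E}(F)\le \frac{K^2}{\xi_Q}.
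$$

Now (6) gives (5), with $\Lambda=\Lambda_x$ and $c_n=1/(4NK^2)$.

*Part (c).* We need a simple uncertainty relation for unitary operators (see [14] for sharp ones). For a unit vector $v\in\mathbb C^n$ and $\mu=x,y$, put $t_\mu=|v^\dagger D_{\hat\mu}v|$. Choose phases $\gamma_\mu$ such that

$$
\delta_\mu^2\equiv|(D_{\hat\mu}-\gamma_\mu)v|^2=2-2t_\mu\le2(1-t_\mu^2).
$$

By (8),

$$
2\sigma=\big|[D_{\hat x}-\gamma_x,\,D_{\hat y}-\gamma_y]\,v\big|\le2\delta_x+2\delta_y ,
$$

so $2-t_x^2-t_y^2\ge\sigma^2/4$. Equation (9) with $u=v$ and $u'=D_{\hat\mu}v$ gives $t_\mu^2=\sum_{\bf G}|B_{\bf G}(v)|^2\cos G_\mu$. Taking $v=u/|u|$ and averaging with weight $|u|^2$,

$$
\sum_{\bf G}w_{\bf G}\,(2-\cos G_x-\cos G_y)\ge\sigma^2/4 .
$$

The factor in parentheses is at most $\min(|{\bf G}|^2/2,\,4)$. Wavevectors with $|{\bf G}|<\sigma/2$ contribute at most $\sigma^2/8$, so the others have total weight at least $\sigma^2/32$. Equation (11) completes the proof. ∎

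For $f=1/25$ and $Q=1$, part (a) reads

$$
\max_{{\bf G}\ne0}\xi_L({\bf G})\ \ge\ \frac{24}{25}\,\frac{\Upsilon_z^{\rm bar}L^2}{T}-1. \tag{12}
$$

Part (b) gives 24 wavevectors with lengths at least of this order. They are exactly the Bragg wavevectors of a lattice with one vortex line per cell. Part (c) is uniform in the denominator, so it also covers irrational flux densities.

**Corollary.** *Let $L\to\infty$ with flux densities $f_L\to f\notin\mathbb Z$. If $\max_{|{\bf G}|\ge k_0}\xi_L({\bf G})=o(L^2)$ for every $k_0>0$, then $\Upsilon^{\rm bar}_z(L)\to0$.*

The factor $1/2$ in (4) cannot be increased uniformly in $n$. As $J_\perp\to0$, the eigenvalues of $P$ become $\exp(-T\sum_{\bf r}m_{\bf r}^2/2J_z)$ with integers $m_{\bf r}$. Then $\xi_1=2J_z/T$, while $\xi_L({\bf G})=J_z/T$ for every ${\bf G}\neq0$, and $J_z/T$ may be arbitrarily large.

### B. Helicity Moduli in the Bulk

From now on $\langle\cdot\rangle$ denotes any weak limit of the periodic states as $L,L_z\to\infty$ and $f_L\to f$, with any aspect ratio. Local observables are continuous functions of finitely many phases. Let $S$ be the unit shift along $z$, and let $\Theta$ be the reflection $z\to-z$ combined with complex conjugation.

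Positivity of $\cal T$ implies $\langle\Theta O\cdot S^zO\rangle\ge0$ for $z\geq0$ and every local $O$ supported in the upper half space. By the standard reconstruction from reflection positivity [15], $S$ is a positive contraction for the inner product $\langle\Theta O\cdot O'\rangle$. On neutral observables the $U_{\bf a}$ are unitaries commuting with $S$ and with each other. For neutral $O$ we thus have

$$
\langle\Theta O\cdot S^zU_{\bf a}O\rangle=\int e^{i{\bf k\cdot a}}\lambda^z\,d\nu_O({\bf k},\lambda), \tag{13}
$$

with a positive measure $\nu_O$ on the Brillouin zone times $[0,1]$.

Let $\Sigma$ be the closure of the union of the supports of these measures, and define

$$
\lambda({\bf k})=e^{-1/\xi({\bf k})}=\max\{\lambda:({\bf k},\lambda)\in\Sigma\},
$$

with $\lambda({\bf k})=0$ if the set is empty. This function is periodic and upper semicontinuous. The length $\xi({\bf k})$ is the longest correlation length along the field of any local gauge invariant observable at wavevector $\bf k$.

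We assume that the state does not spontaneously form unequal layers:

**(H)** *Every neutral function invariant under all $U_{\bf a}$ is almost surely invariant under $S$.*

This holds for any mixture of translation invariant states whose neutral correlations decay within the planes. In particular it covers normal and hexatic liquids.

The following lemma is a version of the additivity of the energy–momentum spectrum [16].

**Lemma.** *Under (H), $\lambda(m{\bf k})\ge\lambda({\bf k})^m$ for every positive integer $m$.*

**Proof.** Let $\cal I$ be the $\sigma$-algebra of neutral events invariant under all $U_{\bf a}$. By (H), a bounded $\cal I$-measurable $h$ is an $L^2$ limit of local observables in the upper half space: approximate it and shift upward. Hence $\langle\Theta h\cdot h\rangle\ge0$. The part of $h$ that is odd under reflection must therefore vanish.

For $E\in\cal I$ it follows that

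$$
\langle1_E\,\Theta O\cdot S^zO\rangle=\langle\Theta(1_EO)\cdot S^z(1_EO)\rangle\ge0 .
$$

Almost every conditional state $\omega=\langle\,\cdot\,|{\cal I}\rangle$ is thus invariant and reflection positive. It has measures $\nu^\omega_O$ as in (13), whose average is $\nu_O$.

Apply (13) to $\prod_{j=1}^mU_{{\bf R}_j}O$, and average the ${\bf R}_j$ independently over a growing square. By the mean ergodic theorem, the left side tends to the average over $\omega$ of $\omega(\Theta O\cdot S^zU_{\bf a}O)^m$. The measures on the right therefore converge weakly to the average of the $m$-fold convolution of $\nu_O^\omega$, in which wavevectors add and the $\lambda$'s multiply.

Since $\Sigma$ is closed, this limit is supported in $\Sigma$. So almost every $\nu_O^\omega$, and hence $\nu_O$, is supported in the closed set $\{({\bf k},\lambda):(m{\bf k},\lambda^m)\in\Sigma\}$. That set therefore contains $\Sigma$. ∎

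The bulk helicity moduli are long wavelength response coefficients [3]. The second derivative of the free energy with respect to a perturbation $\delta A$ on the bonds $b$ is

$$
\Pi[\delta A]=\sum_b\langle V_b''\rangle|\delta A_b|^2-\frac1T\,{\rm Var}\Big(\sum_b\delta A_bV_b'\Big). \tag{14}
$$

This form extends to complex summable $\delta A$. It is unchanged when a lattice gradient is added to $\delta A$.

To define plane wave responses, fix a nonzero Schwartz function $h$ on $\mathbb R^2$ whose Fourier transform is supported in the unit disk. Put $\phi({\bf r})=e^{-i\boldsymbol\kappa\cdot{\bf r}}h(\eta{\bf r})$. Let $w_p(z)=e^{ipz}$ for $1\le z\le N$, and zero otherwise. For $\boldsymbol\kappa=\kappa{\bf e}$, with $\bf e$ a unit vector in the plane, define

$$
\Upsilon_z({\bf e})=\lim_{\kappa\to0}\lim_{\eta\to0}\lim_{N\to\infty}\frac{\Pi[w_0\phi\,\hat{\bf z}]}{\|w_0\phi\|^2},\qquad
\Upsilon_\perp({\bf e})=\lim_{p\to0}\lim_{\kappa\to0}\lim_{\eta\to0}\lim_{N\to\infty}\frac{\Pi[w_p\nabla_\perp\phi]}{\|w_p\nabla_\perp\phi\|^2}. \tag{15}
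$$

Each limit is read as a lower limit. The first modulus is the response to a vector potential along $\hat{\bf z}$ that varies slowly along $\bf e$. The second is the response to one along $\bf e$ that varies slowly along $\hat{\bf z}$. By (14), both are bounded above by $\max|V''|$.

**Theorem 2.** *Assume (H). If $\xi({\bf k})<\infty$ for some ${\bf k}=k{\bf e}$ with $k>0$, then*

$$
0\le\Upsilon_z({\bf e})\le k^2\,\xi({\bf k})^2\,\Upsilon_\perp({\bf e}). \tag{16}
$$

**Proof.** Fix $0<v<1/(k\xi({\bf k}))$, so that $\lambda({\bf k})<e^{-vk}$. Let $m=\lfloor k/\kappa\rfloor$. As $\kappa\to0$ we have $m\boldsymbol\kappa\to{\bf k}$. The Lemma and upper semicontinuity then give, for small $\kappa$,

$$
\lambda(\boldsymbol\kappa)\le\lambda(m\boldsymbol\kappa)^{1/m}<e^{-vk/m}\le e^{-v\kappa}. \tag{17}
$$

The same bound holds within distance $\eta$ of $\boldsymbol\kappa$ once $\eta$ is small.

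Next we find a spectral form for $\Pi$. On a finite mesh use the equivalent transfer operator $\tilde{\cal T}={\cal V}^{1/2}W{\cal V}^{1/2}$. A real perturbation $\delta A=w(z)\phi({\bf r})\hat{\bf z}$ inserts $e^{iw(z)n_\phi}$ between successive factors $\tilde{\cal T}$, where $n_\phi=-i\sum_{\bf r}\phi({\bf r})\,\partial/\partial\theta_{\bf r}$. The first order term vanishes by reflection symmetry. The second order term, extended to complex $\phi$ and $w$, gives

$$
\Pi[w\phi\,\hat{\bf z}]=T\sum_{z,z'}\bar w(z)w(z')\,c(|z-z'|),\qquad
c(z)=\frac{{\rm Tr}\big(n_\phi^\dagger\tilde{\cal T}^zn_\phi\tilde{\cal T}^{L_z-z}\big)}{{\rm Tr}\,\tilde{\cal T}^{L_z}}. \tag{18}
$$

In an eigenbasis of $\tilde{\cal T}$, $c(z)$ is a positive combination of exponentials. The matrices $[c(i+j)]$ and $[c(i+j+1)]$ are therefore positive semidefinite. This persists in the infinite volume limit, first for finitely supported $\phi$ and then for summable $\phi$. By (14), $c$ is bounded. The Stieltjes moment theorem gives

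$$
c(z)=\int_{[0,1]}\lambda^z\,d\rho(\lambda),\qquad\rho\ge0 .
$$

Let $j$ be the current $V_z'$ on the bond from $({\bf 0},0)$ to $({\bf 0},1)$, and put $j_\phi=\sum_{\bf r}\phi({\bf r})U_{\bf r}j$. Currents along $z$ are odd under reflection. Comparing (14) with (18), we find for $z\ge1$

$$
T^2c(z)=\langle\Theta j_\phi\cdot S^{z-1}j_\phi\rangle
=\int\Big|\sum_{\bf r}\phi({\bf r})e^{i{\bf k'\cdot r}}\Big|^2\lambda^{z-1}\,d\nu_j({\bf k'},\lambda).
$$

Only $|{\bf k'}-\boldsymbol\kappa|\le\eta$ contributes. By (17), $\rho$ is supported in $[0,e^{-v\kappa}]$.

With $\hat p^2=2-2\cos p$, the response per layer is

$$
R(p)\equiv\lim_{N\to\infty}\frac{\Pi[w_p\phi\,\hat{\bf z}]}{N}=T\int\frac{1-\lambda^2}{(1-\lambda)^2+\lambda\hat p^2}\,d\rho(\lambda)\ \ge0 .
$$

On the support of $\rho$ we have $(1-\lambda)^2\ge\lambda v^2\kappa^2$. Hence

$$
R(p)\ge\frac{v^2\kappa^2}{v^2\kappa^2+\hat p^2}\,R(0). \tag{19}
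$$

Gauge invariance, applied to the gradient of $w_p\phi$, gives $\Pi[w_p\nabla_\perp\phi]=\Pi[(\nabla_zw_p)\phi\,\hat{\bf z}]$. Except at two layers, $\nabla_zw_p=(e^{ip}-1)w_p$. Since $c$ is summable, $\Pi[w_p\nabla_\perp\phi]/N\to\hat p^2R(p)$. Also $\|\nabla_\perp\phi\|\le(\kappa+\eta)\|\phi\|$. Therefore

$$
\frac{\hat p^2R(p)}{\|\nabla_\perp\phi\|^2}\ \ge\ \frac{v^2\kappa^2}{(\kappa+\eta)^2}\;\frac{\hat p^2}{v^2\kappa^2+\hat p^2}\;\frac{R(0)}{\|\phi\|^2}.
$$

Letting $\eta$, $\kappa$ and $p$ tend to zero in that order gives $\Upsilon_\perp\ge v^2\Upsilon_z$. Finally let $v$ increase to $1/(k\xi({\bf k}))$. ∎

If $z$ is read as imaginary time, (16) says that the Landau critical velocity cannot exceed the sound velocity $\sqrt{\Upsilon_\perp/\Upsilon_z}$. This is familiar in a superfluid with phonons. Here no quasiparticles are assumed.

### C. Phase Correlations in the Line Liquid

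Call the limit state a *liquid* if $\langle O\cdot S^zU_{\bf a}O'\rangle\to\langle O\rangle\langle O'\rangle$ as $|{\bf a}|+|z|\to\infty$, for all local neutral $O$ and $O'$. No rate of decay is required. Put $\psi=e^{i\theta({\bf 0},0)}$ and $C(z)=\langle\bar\psi\,S^z\psi\rangle$.

**Theorem 3.** *In a liquid with $f\notin\mathbb Z$, $C(z)\to0$ as $z\to\infty$. Moreover, for $z\ge1$,*

$$
0\le C(z)\le e^{-z/2\xi({\bf G})} \tag{20}
$$

*for every $\bf G$ in the closure of $2\pi f\mathbb Z^2$ modulo $2\pi$. For irrational $f$ this is every wavevector.*

The first assertion adapts Sewell's argument [8] to order along the field. The bound (20) is its quantitative counterpart.

**Proof.** Reflection positivity gives $C(z)=\int\lambda^z\,d\nu(\lambda)$, with $\nu$ a probability measure on $[0,1]$. Let $M$ be the $L^2$ limit of $N^{-1}\sum_{z=1}^NS^z\psi$. Then $C(\infty)=\langle|M|^2\rangle$.

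The functions $\bar M\,U_{\bf a}M$ are neutral and invariant under $S$, so in a liquid they are constants. If $M\ne0$, then $|M|$ is a positive constant and $M$ is an eigenfunction of every $U_{\bf a}$. This contradicts (2) with $Q=1$. Hence $C(\infty)=0$.

For (20), take the neutral observable $O_{\bf R}=\psi\,\overline{U_{\bf R}\psi}$, and put $Y=\bar\psi\,S^zU_{\bf a}\psi$. By (2),

$$
\langle\Theta O_{\bf R}\cdot S^zU_{\bf a}O_{\bf R}\rangle=e^{2\pi if\,{\bf a\times R}}\,\langle Y\,U_{\bf R}\bar Y\rangle .
$$

Send $|{\bf R}|\to\infty$ with $2\pi f(R_y,-R_x)\to{\bf G}$ modulo $2\pi$. The right side tends to $e^{i{\bf G\cdot a}}|C({\bf a},z)|^2$, where $C({\bf a},z)=\langle Y\rangle$. This limit is therefore the transform (13) of a probability measure $\nu'$ supported in $\Sigma$.

Let $\chi({\bf k})=\sum_{\bf a}\chi_{\bf a}e^{i{\bf k\cdot a}}$ be the autocorrelation of a smooth nonnegative bump. Then $\chi_{\bf a}\ge0$ and $\chi_{\bf 0}>0$. Given $\epsilon>0$, choose the bump so narrow that $\lambda({\bf k})\le\lambda({\bf G})+\epsilon$ on the support of $\chi({\bf k-G})$. Then

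$$
\chi_{\bf 0}\,C(z)^2\le\sum_{\bf a}\chi_{\bf a}|C({\bf a},z)|^2
=\int\chi({\bf k-G})\,\lambda^z\,d\nu'\le\|\chi\|_\infty\,[\lambda({\bf G})+\epsilon]^z .
$$

Letting $z\to\infty$ and then $\epsilon\to0$ shows that $\nu$ is supported in $[0,\lambda({\bf G})^{1/2}]$. Since $\nu$ has unit mass, (20) follows. ∎

## IV. Discussion

We have examined three standard measures of coherence along the field: the stiffness of a long bar, the bulk response, and the phase correlation function. By none of them can the middle state of LT be a coherent line liquid with finite positional correlation lengths. Theorem 2 shows that in such a liquid $\Upsilon_\perp=0$ forces $\Upsilon_z=0$. Theorem 3 shows that its phase correlations decay exponentially. The ratio of about 1.3 measured in [6] is in keeping with our factor of 2, although that measurement used a single vortex observable.

Theorem 1 goes further, since it also excludes a coherent liquid whose positional lengths diverge more slowly than $L^2$. If melting at $T_m$ is defined by the loss of positional memory on the scale $L^2$, and $T_{cz}$ by the vanishing of (3), then

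$$
T_{cz}\le T_m
$$

for every noninteger flux density and every anisotropy. This includes arbitrarily weak fields, which simulations cannot reach.

These results have several limits. We have not proved that the definitions (3) and (15) agree with each other, or with the uniform twist modulus at fixed aspect ratio. That identification is the usual assumption of finite size scaling. It would fail for a hypothetical condensate of $e^{iq\theta}$ alone at $f=1/q$, about which Theorem 1 is silent, although Theorem 2 still applies. Our positional lengths refer to all gauge invariant observables, and the $B_{\bf G}$ may depend on a whole layer. We have therefore not proved that the two-point vortex structure function has Bragg peaks.

Nor do the theorems require a single transition. A lattice that has depinned from the mesh may have $\Upsilon_\perp=0$ and $\Upsilon_z>0$, as seen in [6]. A crystal with proliferating defects may lose coherence before it melts [17]. A liquid sample that is not much thicker than $\xi_1$ can still appear coherent, which is consistent with the finite size explanation in [6].
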